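\documentclass[10pt]{amsart}
\usepackage[margin=1.19in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{xcolor}
\usepackage[breaklinks,colorlinks,citecolor=teal,linkcolor=teal,urlcolor=teal]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\Ll}{\mathcal L}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sR}{\mathcal R}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\sA}{\mathsf A}
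\newcommand{\pp}{\mathfrak p}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Li}{\operatorname{Li}}

\title{On the splitting of quantum $K$-theory over the Habiro ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Statement of the main results}\label{s:0.1}

Let $X$ be a connected smooth projective variety over $\C$ and let $N$ be its numerical Grothendieck group. Choose nef line bundles $L_1,\dotsc,L_r$ which form a basis of the N\'eron--Severi group modulo torsion, and put
\[
 \Lambda=\Z[\![Q_1,\dotsc,Q_r]\!],\qquad Q^\beta=\prod_i Q_i^{L_i\cdot\beta}.
\]
The genus zero $K$-theoretic Gromov--Witten invariants of $X$ turn
\[
 M=N[q,q^{-1}][\![Q_1,\dotsc,Q_r]\!]
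\]
into a $q$-difference module. Each line bundle $L$ acts on $M$ by an operator $\sA_L$, which is semilinear for the substitution $Q^\beta\mapsto q^{L\cdot\beta}Q^\beta$, and these operators commute. At $q=1$ the operator $\sA_L$ is linear. It is the multiplication, in the small quantum $K$-ring, by a deformation of $L^{-1}$. Let $P_L\in\Lambda[T]$ be its characteristic polynomial.

A factorization of $P_L$ into coprime factors splits $M$ to all orders at $q=1$. This is true for any $q$-difference module. We prove that in quantum $K$-theory the same factorization splits $M$ at \emph{every root of unity}, and that all these splittings are $p$-adic continuations of one another. The ring which records such a system of expansions is the Habiro ring $\sH(R)$ of an \'etale algebra $R$. We recall it in Section~\ref{s:habiro}.

\begin{thmx}[=Theorem \ref{t:split}]\label{t:a}
Let $R$ be an \'etale $\Lambda$-algebra over which $P_L=P_1\dotsm P_s$, with the $P_j$ monic and pairwise comaximal. Then
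\[
 M\otimes\sH(R)=M_1\oplus\dotsb\oplus M_s ,
\]
where $M_j$ is a projective $\sH(R)$-module of rank $\deg P_j$, is preserved by all the difference operators, and reduces at $q=1$ to the kernel of $P_j(\sA_L)$.
\end{thmx}

No positivity or semisimplicity is assumed, and $X$ need not have a group action or a presentation as a quotient. For the projectivization of an arbitrary rank $k$ bundle over $Y$, the theorem gives $k$ summands, each having the rank of the module of $Y$ (Corollary~\ref{c:bundle}).

The eigenvalues themselves are strongly constrained. First, the spectrum is Lagrangian in a $K$-theoretic sense. Let $F$ be the fraction field of $\Lambda$ and let $\zeta_m$ be a primitive $m$-th root of unity.

\begin{thmx}[=Theorem \ref{t:K2}]\label{t:b}
Let $y=(y_1,\dotsc,y_r)\in\overline F^{\,r}$ be a joint eigenvalue of $\sA_{L_1},\dotsc,\sA_{L_r}$ at $q=1$, of algebraic multiplicity $\nu$. For every $m\geq1$, the symbol
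\[
 \nu\sum_{i=1}^r\{Q_i,y_i\}
\]
is divisible by $m$ in $K_2(F(y,\zeta_m))$.
\end{thmx}

Second, every eigenvalue has an integrality property of Gopakumar--Vafa type. Take $L$ ample and specialize $Q^\beta=x^{L\cdot\beta}$. After $L$ is replaced by a power, the roots of $P_L$ are power series in $x$. We state the result here for rational coefficients. Theorem~\ref{t:int} treats algebraic coefficients.

\begin{thmx}\label{t:c}
Let $y\in\Q[\![x]\!]$ be a root of $P_L$, and define rational numbers $n_d$ by
\[
 \int_0^x\log y\,\frac{dx}{x}=\sum_{d\geq1}n_d\Li_2(x^d),
 \qquad\text{that is,}\qquad y=\prod_{d\geq1}(1-x^d)^{-d\,n_d}.
\]
Then there is an integer $D\geq1$ such that $n_d\in\Z[1/D]$ for all $d$.
\end{thmx}

\subsection{Motivations}

Fan and Lee \cite{FL} asked for a \emph{quantum splitting principle}, as a step towards the functoriality of Gromov--Witten theory. Over a GKM base they proved that the genus zero equivariant invariants of $\Pp(V)$ depend on $V$ only through its Chern classes. Fan \cite{Fan} then proved the dependence on Chern classes over an arbitrary base. Iritani and Koto \cite{IK} gave the principle a structural form: the quantum connection of $\Pp(V)$ is a sum of copies of that of the base, separated by the eigenvalues of a quantum multiplication. Together with the analogous theorem for blow-ups \cite{Ir}, this led to the use of such summands as birational invariants \cite{KKPY}. The summands are formal in the loop parameter and are defined over fields of characteristic zero.

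The $K$-theoretic invariants of Givental and Lee \cite{Giv,Lee} are integers, and their loop parameter $q$ is multiplicative. The cohomological theory corresponds to the formal neighborhood of $q=1$. One can therefore ask how much of the integral structure, and how much of the $q$-line, a single summand retains. Theorem~\ref{t:a} shows that it is defined at all roots of unity at once.

The closest earlier results concern explicit $q$-hypergeometric series and quotients of vector spaces.
\begin{itemize}
\item Kontsevich and Soibelman \cite[\S6]{KoSo} introduced admissible series, proved admissibility for series attached to quivers, and related their classical limits to $K_2$. The role of the symbol of Theorem~\ref{t:b} as an obstruction to quantization is discussed in \cite{GS}. The congruences of Theorem~\ref{t:int} define the $2$-functions of \cite{SVW}.
\item Garoufalidis, Scholze, Wheeler and Zagier \cite{GSWZ} defined the Habiro ring of a number field, and showed that the asymptotic expansions attached to solutions of Nahm equations lie in modules over it. Relative versions appear in \cite{GW,Wag}. The paper \cite{GW} constructs $q$-hypergeometric classes in Habiro cohomology and points to quantum $K$-theory as a source of such classes.
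\item For quasimaps, the difference operators at roots of unity were studied by Koroteev and Smirnov \cite{KS}, who compared their spectrum with the spectrum at $q=1$, and by Bai and Lee \cite{BL}, who introduced quantum Adams operations. For stable maps, Givental and Tonita \cite{GT} described the poles of the $J$-function at roots of unity.
\end{itemize}
Theorems~\ref{t:a}--\ref{t:c} hold for all smooth projective varieties, where in general no formula for the $J$-function is known. Their geometric input is a relation between the operators at $q=\zeta_m$ and at $q=1$ (Theorem~\ref{t:rel}). We regard this relation as a tool. It is the analogue for stable maps of the results of \cite{KS,BL}, and the idea of inserting one class at all the $m$-th roots of unity comes from quantum Steenrod and Adams operations. We need it for all $m$, and we give a proof.

\subsection{Discussions}

Our results concern the small theory in genus zero, and they fall short of a full functoriality statement. In particular, we do not identify the summands of Corollary~\ref{c:bundle}.

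\begin{ques}
Is each summand for $\Pp(V)$ isomorphic, over the Habiro ring, to a twist of the difference module of the base at a suitable permutation-equivariant input?
\end{ques}

When the difference equation has rational coefficients, the spectrum is an algebraic curve over $\Q$. We show that all its tame symbols are roots of unity (Corollary~\ref{c:tempered}). The following stronger property is not proved here.

\begin{ques}
In this situation, is $\{x,y\}$ a torsion element of $K_2$ of the function field?
\end{ques}

\section{Genus zero quantum $K$-theory}

\subsection{Conventions}

Let $K(X)$ be the Grothendieck group of algebraic vector bundles. The group $N=N(X)$ is its quotient by the kernel of the pairing $\chi(X,a\otimes b)$. It is free of finite rank, and the Chern character identifies $N\otimes\Q$ with the graded ring of cycles modulo numerical equivalence. Hence the Adams operation $\psi^m$ acts on $N$ and is invertible on $N\otimes\Q$. Classes in $K(X\times X)$ act on $N$ as correspondences. We also write $\psi^m$ for the endomorphism $Q_i\mapsto Q_i^m$ of $\Lambda$.

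The letter $\beta$ denotes the numerical class of an effective curve. We write $\bM_{0,n}(X,\beta)$ for the \emph{derived} stack of genus zero stable maps \cite{STV,MR}. It is open in the derived mapping stack over the smooth stack $\mathfrak M_{0,n}$ of prestable curves, and it is proper and quasi-smooth. All fiber products, pull-backs and push-forwards are derived. Thus every push-forward includes the virtual structure sheaf of \cite{Lee}.

\subsection{Difference module formulation}

Let $\ell_2$ be the cotangent line at the second marking of $\bM_{0,2}(X,\beta)$. For $a\in N$ put
\begin{align*}
 S(q)a&=a+\sum_{\beta\neq0}Q^\beta\,(\ev_2)_*\left(\frac{\ev_1^*a}{1-q\ell_2}\right),&
 S^*(q)a&=a+\sum_{\beta\neq0}Q^\beta\,(\ev_1)_*\left(\frac{\ev_2^*a}{1-q\ell_2}\right).
\end{align*}
These are invertible operators on $(N\otimes\Q(q))[\![Q]\!]$. Let $\sigma_L$ be the substitution $Q^\beta\mapsto q^{L\cdot\beta}Q^\beta$. In particular $\sigma_{L_i}(Q_j)=q^{\delta_{ij}}Q_j$.

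\begin{defn}[\cite{GT,IMT}]
The \emph{difference operator} of a line bundle $L$ is
\[
 \sA_L=S(q)^{-1}\circ L^{-1}\sigma_L\circ S(q).
\]
We write $\sA_L=A_L(Q,q)\,\sigma_L$, where $A_L(Q,q)$ is a matrix.
\end{defn}

It is immediate that $\sA_L\sA_{L'}=\sA_{L\otimes L'}$. The interpretation of $A_L(Q,1)$ as a quantum multiplication is given in \cite{IMT} and will not be needed. Proposition~\ref{p:loc} below recovers the fact that $A_L$ has entries in $\Z[q,q^{-1}][\![Q]\!]$, so that $\sA_L$ acts on $M$. We put
\[
 P_L(T)=\det\big(T-A_L(Q,1)\big).
\]

\begin{ex}\label{ex:P}
Let $X=\Pp^{k-1}$ and $L=\sO(1)$. By \cite{GL},
\[
 S(q)1=\sum_{d\geq0}Q^d\prod_{j=1}^d(1-q^jL^{-1})^{-k}.
\]
Therefore $(1-\sA_L)^k1=Q\cdot1$, and $P_L=\pm\big((1-T)^k-Q\big)$.
\end{ex}

\section{Virtual localization and gluing}

\subsection{Maps with a fixed stabilization}

Let $C$ be a stable $n$-pointed curve of genus zero. We denote by $\Gamma_\beta(C)$ the fiber of $\bM_{0,n}(X,\beta)\to\bM_{0,n}$ over $C$. Its universal curve $C'$ has a map $f:C'\to X$ and a contraction $c:C'\to C$.

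Suppose that $C$ is $\Pp^1$ marked by a finite set $\Sigma$. Then $\Gamma_\beta(C)$ is the space of stable maps to $X\times\Pp^1$ of degree $(\beta,1)$ with one marking over each point of $\Sigma$. This description makes sense for every finite $\Sigma\subset\Pp^1$, and we denote the resulting space by $\Gamma_\beta(\Sigma)$. The automorphisms of $\Pp^1$ preserving $\Sigma$ act on it.

Fix a line bundle $L$ on $X$. For a smooth point $z\in C$, consider the perfect complex of rank one and the line bundle
\[
 L_z=R\Gamma(C',f^*L\otimes c^*\sO_z),\qquad \Ll_z=\det L_z .
\]
Here $R\Gamma$ is taken along the fibers of the universal curve.

\begin{lem}\label{l:forget}
The forgetful map $\Gamma_\beta(\Sigma\sqcup\{w\})\to\Gamma_\beta(\Sigma)$ pushes $\sO$ forward to $\sO$ and pulls $\Ll_z$ back to $\Ll_z$.
\end{lem}

\begin{proof}
The source is the fiber over $w$ of the map $c$ on the universal curve of $\Gamma_\beta(\Sigma)$. Since $c_*\sO_{C'}=\sO$, the first statement follows by base change. The two universal curves are related by a contraction of rational curves. This contraction also pushes $\sO$ forward to $\sO$, and the projection formula gives the second statement.
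\end{proof}

Let $t$ be the coordinate on $\Pp^1$, and let $\mu_m$ act by rotation.

\begin{lem}\label{l:move}
If $\Sigma$ is $\mu_m$-invariant, there is a $\mu_m$-equivariant isomorphism
\[
 \Ll_0^{\otimes m}\cong\bigotimes_{\omega\in\mu_m}\Ll_\omega
\]
on $\Gamma_\beta(\Sigma)$. On the right the group permutes the factors, without sign.
\end{lem}

\begin{proof}
The structure sheaves of the divisors $\{t^m=0\}$ and $\{t^m=1\}$ are the cones of two equivariant maps $\sO(-m\infty)\to\sO$. So they give isomorphic equivariant line bundles when we apply $\det R\Gamma(C',f^*L\otimes c^*(-))$.

The first sheaf has a filtration whose associated graded is $\sO_0$ tensored with the regular representation. Since $L_0$ has rank one, it gives $\Ll_0^{\otimes m}$ twisted by the determinant of the regular representation. The second sheaf gives $\det\bigoplus_\omega L_\omega$. Since each $L_\omega$ has rank one, this is $\bigotimes_\omega\Ll_\omega$ twisted by the sign of the permutation action. The two twists are the same character.
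\end{proof}

\subsection{Localization}

Let $\C^*$ act on $\Pp^1$ so that the cotangent line at $0$ has character $q$. For $j\in\Z$, use the spaces $\Gamma_\beta(\{0,\infty\})$ to define
\[
 G^{(j)}(q)a=\sum_\beta Q^\beta\,(\ev_\infty)_*\big(\Ll_0^{-j}\otimes\ev_0^*a\big).
\]
The push-forwards are proper and equivariant. Hence $G^{(j)}\in\End(N)[q,q^{-1}][\![Q]\!]$. Moreover $G^{(0)}\equiv1$ modulo $Q$.

\begin{prop}\label{p:loc}
We have $G^{(j)}(q)=G^{(0)}(q)\,A_{L^j}(Q,q)$. In particular, $A_L$ has entries in $\Z[q,q^{-1}][\![Q]\!]$.
\end{prop}

\begin{proof}
The fixed loci are the spaces $\bM_{0,2}(X,\beta_0)\times_X\bM_{0,2}(X,\beta_\infty)$, where $\bM_{0,2}(X,0)$ means $X$. The parametrized component is contracted to a point of $X$, and a tree $C_0$ of degree $\beta_0$ is attached to it at $0$ by a node $p$. The virtual conormal bundle consists of the cotangent line of the tree at each of the two nodes, when that node is present, twisted by $q$ at $0$ and by $q^{-1}$ at $\infty$.

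On $C_0$ the bundle $c^*\sO(-0)$ is trivial with character $q$. Thus the restriction of $L_0$ to the fixed locus has class
\[
 L+(1-q)\,R\Gamma\big(C_0,f^*L(-p)\big).
\]
The last complex has rank $L\cdot\beta_0$, so $\Ll_0$ restricts to $q^{-L\cdot\beta_0}L$. The virtual localization formula \cite{GL,Qu} now gives
\[
 G^{(j)}(q)a=S^*(q^{-1})\Big(L^{-j}\sigma_L^j\big(S(q)a\big)\Big)=S^*(q^{-1})S(q)\,A_{L^j}(Q,q)a .
\]
For $j=0$ this says $G^{(0)}=S^*(q^{-1})S(q)$, and the proposition follows.
\end{proof}

\subsection{Gluing}

We need the splitting axiom of \cite{Giv,Lee} at several nodes at once, together with its symmetries.

Let $C$ be a stable pointed curve consisting of a central component $C_*$ and of tails $C_e$ attached to it at nodes $e\in E$. We regard the nodes as markings on $C_*$ and on the $C_e$. For $\mathbf k\in\Z_{\geq0}^E$, let $\Gamma^{\mathbf k}_\beta(C)$ parametrize a point of $\Gamma_{\beta_*}(C_*)$ together with, at each node $e$, a point of
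\begin{equation}\label{e:chain}
 \bM_{0,2}(X,\gamma_1)\times_X\dotsb\times_X\bM_{0,2}(X,\gamma_{k_e})\times_X\Gamma_{\beta_e}(C_e),\qquad\gamma_i\neq0 .
\end{equation}
The free end of the chain is matched with $C_*$ by a fiber product over $X$. We take the disjoint union over all distributions of degrees with sum $\beta$. It is empty for all but finitely many $\mathbf k$. Gluing defines maps $\iota_{\mathbf k}:\Gamma_\beta^{\mathbf k}(C)\to\Gamma_\beta(C)$.

\begin{lem}\label{l:glue}
The structure sheaf of $\Gamma_\beta(C)$ has a finite filtration with graded pieces
\[
 \bigoplus_{|\mathbf k|=i}(\iota_{\mathbf k})_*\sO\,[-i].
\]
It is equivariant for the permutations of the markings which fix the point $C\in\bM_{0,n}$. These act on the pieces with the Koszul sign rule, the node $e$ having degree $k_e$. If $z$ is a marking on $C_e$, then $\iota_{\mathbf k}^*\Ll_z$ is pulled back from $\Gamma_{\beta_e}(C_e)$.
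\end{lem}

\begin{proof}
Let $\Delta_e\subset\bM_{0,n}$ be the boundary divisor of $e$. Under the stabilization map $\mathfrak M_{0,n}\to\bM_{0,n}$, a local equation of $\Delta_e$ pulls back to the product of the smoothing parameters of those nodes which separate the markings in the same way as $e$. The preimage of $\Delta_e$ is therefore a normal crossings divisor. Its branches at any point are linearly ordered, because these nodes lie along a chain. So its structure sheaf has a canonical \v Cech resolution. The term of degree $k$ is the push-forward of $\sO$ from the stack of curves with $k+1$ chosen nodes of this type.

Different $e$ involve disjoint sets of smoothing parameters. Hence the tensor product of these resolutions resolves the structure sheaf of the preimage of $\bigcap_e\Delta_e$. It is equivariant with the Koszul sign rule.

Pull this complex back to $\bM_{0,n}(X,\beta)$. The derived stack of maps from a glued curve is the fiber product over $X$ of the derived stacks of maps from the pieces, and stability forces the two-pointed pieces to have nonzero degree. The stratum $\bigcap_e\Delta_e$ is the product of the moduli spaces of $C_*$ and of the $C_e$. Restricting to its point $C$ gives the filtration.

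Finally, $c^*\sO_z$ is supported on the last piece of \eqref{e:chain}, away from the gluing node. This proves the last statement.
\end{proof}

\section{A relation at roots of unity}

\subsection{Statement}

Fix $m\geq1$ and a primitive $m$-th root of unity $\zeta$. At $q=\zeta$ the substitution $\sigma_L^m$ is the identity. So $\sA_L^m$ becomes a linear operator, with matrix $A_{L^m}(Q,\zeta)$.

\begin{thm}\label{t:rel}
There is a square matrix $B$ over $\Lambda[\zeta]$, whose determinant has nonzero constant term, such that
\[
 A_{L^m}(Q,\zeta)^{t}\,B=B\,A_L(Q^m,1)
\]
for every line bundle $L$.
\end{thm}

\begin{cor}\label{c:char}
At $q=\zeta$, the characteristic polynomial of $\sA_L^m$ is $\psi^m(P_L)$.
\end{cor}

\begin{rmk}
This is a strong condition on a difference module. For the rank one operator $(1-cQ)\sigma$ with $c\in\Z$, the $m$-th power at $q=\zeta$ is $1-c^mQ^m$. The corollary would require it to be $1-cQ^m$.
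\end{rmk}

\subsection{Proof of Theorem \ref{t:rel}}

Let $g\in\mu_m\subset\C^*$ be the generator on which the character $q$ takes the value $\zeta$. For vector bundles $a,b$ on $X$, define
\[
 B(a,b)=\sum_\beta Q^\beta\,\tr\Big(g\ \Big|\ \chi\Big(\Gamma_\beta(\{0\}\cup\mu_m),\ \ev_0^*a\otimes\bigotimes_{\omega\in\mu_m}\ev_\omega^*b\Big)\Big)\in\Lambda[\zeta].
\]

\medskip\noindent\emph{Step 1: $B$ is a nondegenerate pairing on $N$.}
Let $\mathcal E_\beta$ be the push-forward of $\sO$ from $\Gamma_\beta(\{0\}\cup\mu_m)$ to $X\times X^m$. The element $g$ permutes the last $m$ factors cyclically, and its fixed locus is $X\times X$. For a perfect complex $\sF$ on $X$, the trace of the cyclic permutation on $\sF^{\otimes m}$ is $\psi^m[\sF]$, as in \cite{At}. By the Lefschetz formula \cite{Th}, there is therefore a class $\theta_\beta\in K(X\times X)\otimes\Q(\zeta)$ such that
\begin{equation}\label{e:lef}
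 \tr\big(g\,\big|\,\chi(X\times X^m,\ \mathcal E_\beta\otimes(\sF_0\boxtimes\sF^{\boxtimes m}))\big)
 =\chi\big(X\times X,\ \theta_\beta\cdot(\tr_g\sF_0\boxtimes\psi^m[\sF])\big).
\end{equation}
Here $\sF_0$ is any perfect complex on $X$ with an action of $\mu_m$, and $\tr_g\sF_0\in K(X)[\zeta]$ is its character.

It follows that $B$ is additive in both variables and depends only on their numerical classes. We extend it to a pairing between $N\otimes\Lambda[\zeta]$ and $N\otimes\Lambda$ by the rule
\begin{equation}\label{e:semi}
 B(\lambda a,\lambda'b)=\lambda\,\psi^m(\lambda')\,B(a,b).
\end{equation}
For $\beta=0$ the moduli space is $X$. So the constant term of $B(a,b)$ is $\chi(X,a\otimes\psi^mb)$, which is a nondegenerate pairing on $N\otimes\Q$.

\medskip\noindent\emph{Step 2: a symmetric degeneration.}
Let $C_\epsilon$ be $\Pp^1$ with the markings
\[
 0,\quad\infty,\quad\omega,\quad(1+\epsilon)\omega,\quad\epsilon\omega\qquad(\omega\in\mu_m).
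\]
This defines a family of stable curves over a Zariski open neighborhood of $\epsilon=0$ in the affine line. The group $\mu_m$ acts on each fiber and permutes the markings. The central component of the special fiber $C_0$ has nodes at $0$ and at $\mu_m$, and it carries the marking $\infty$. The tail at $\omega$ is a three-pointed $\Pp^1$. The tail at $0$ is $\Pp^1$ with coordinate $t/\epsilon$. It is marked at $0$ and $\mu_m$, and attached at $\infty$.

For $j,l\in\Z$ put
\[
 I^{j,l}(a,b)=\sum_\beta Q^\beta\,\tr\Big(g\ \Big|\ \chi\Big(\Gamma_\beta(C_\epsilon),\ \Ll_0^{-j}\otimes\ev_0^*a\otimes\bigotimes_{\omega\in\mu_m}\big(\Ll_\omega^{-l}\otimes\ev_\omega^*b\big)\Big)\Big).
\]
For each $\beta$, the push-forward to the $\epsilon$-line is a perfect complex with an action of $\mu_m$, and it commutes with base change. Its isotypic components have constant ranks. Thus $I^{j,l}$ does not depend on $\epsilon$.

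For $\epsilon\neq0$, Lemmas~\ref{l:forget} and~\ref{l:move} give
\begin{equation}\label{e:generic}
 I^{0,0}=B,\qquad I^{m,0}=I^{0,1}.
\end{equation}

\medskip\noindent\emph{Step 3: the special fiber.}
Apply Lemma~\ref{l:glue} to $C_0$. A summand contributes to the trace of $g$ only if $g$ preserves it. This means that the $m$ tails at the roots of unity all carry the same chain length $k$ and the same degrees. The shift and the Koszul rule then contribute the sign
\[
 (-1)^{km}(-1)^{k(m-1)}=(-1)^k .
\]
If $\gamma$ is the total degree of one of these chains, the Novikov factor is $Q^{m\gamma}$.

Push the insertions forward from each chain \eqref{e:chain} to the copy of $X$ at its free end. The $m$ equal chains give a complex $\sF^{\boxtimes m}$. The chain at $0$ gives a complex $\sF_0$ with an action of $\mu_m$, which acts on the tail by rotation and trivially on the two-pointed pieces. Now remove the markings which carry no insertion, using Lemma~\ref{l:forget}. The tail at $0$ then computes $G^{(j)}(\zeta)a$, each of the other tails computes $G^{(l)}(1)b$, and the central component computes \eqref{e:lef}. Put
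\[
 W=\sum_{k\geq0}(-1)^k\Big(\sum_{\gamma\neq0}Q^\gamma(\ev_2)_*\ev_1^*\Big)^k\in\End(N)\otimes\Lambda .
\]
Summing over all chains and using \eqref{e:semi}, we obtain
\[
 I^{j,l}(a,b)=B\big(WG^{(j)}(\zeta)a,\ WG^{(l)}(1)b\big).
\]

For $j=l=0$ this reads $B(a,b)=B\big(WG^{(0)}(\zeta)a,WG^{(0)}(1)b\big)$. By \eqref{e:semi}, the same identity holds for all $a\in N\otimes\Lambda[\zeta]$ and $b\in N\otimes\Lambda$. Proposition~\ref{p:loc} therefore gives
\[
 I^{j,l}(a,b)=B\big(A_{L^j}(Q,\zeta)a,\ A_{L^l}(Q,1)b\big).
\]
The second equality of \eqref{e:generic} becomes
\[
 B\big(A_{L^m}(Q,\zeta)a,\ b\big)=B\big(a,\ A_L(Q,1)b\big).
\]
The pairing $B$ does not depend on $L$. In view of \eqref{e:semi}, its matrix in a basis of $N$ satisfies Theorem~\ref{t:rel}.\qed

\section{Splitting over the Habiro ring}

\subsection{The Habiro ring}\label{s:habiro}

We recall the relative form \cite{GW,Wag} of the construction in \cite{GSWZ}. Let $R$ be an \'etale $\Lambda$-algebra and let $\Phi_m(q)$ be the $m$-th cyclotomic polynomial. Put
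\[
 R_m=R\otimes_{\Lambda,\psi^m}\Lambda,\qquad \sH_m=\varprojlim_kR_m[q]/\Phi_m(q)^k .
\]
We regard $R_m$ as an \'etale $\Lambda$-algebra through its second factor, and we write $u^{(m)}=u\otimes1$ for $u\in R$. If $u$ comes from $\Lambda$, then $u^{(m)}=\psi^m(u)$.

Let $p$ be a prime. The reduction of $\psi^p$ modulo $p$ is the Frobenius of $\Lambda/p$. The relative Frobenius
\begin{equation}\label{e:frob}
 R_{pm}/p\longrightarrow R_m/p,\qquad u^{(pm)}\longmapsto\big(u^{(m)}\big)^p,
\end{equation}
is an isomorphism of $\Lambda$-algebras, because $R_m$ is \'etale. We have $\Phi_{pm}\in(p,\Phi_m)$, and the ideals $(p,\Phi_{pm})$ and $(p,\Phi_m)$ have the same radical. Hence \eqref{e:frob} lifts uniquely to an isomorphism of $\Lambda[q]$-algebras between the completions of $R_{pm}[q]$ and $R_m[q]$ at these ideals. We denote this common completion by $\sH_{m,p}$.

\begin{defn}
The \emph{Habiro ring} $\sH(R)$ consists of the families $(h_m)\in\prod_{m\geq1}\sH_m$ such that, for all $m$ and $p$, the elements $h_m$ and $h_{pm}$ have the same image in $\sH_{m,p}$.
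\end{defn}

Since $\Z[q]/\Phi_m^k$ is finite and free over $\Z$, we have $\Lambda[q]/\Phi_m^k=(\Z[q]/\Phi_m^k)[\![Q]\!]$. So $\sH(R)$ is an algebra over $\Z[q,q^{-1}][\![Q]\!]$. The tensor product $M\otimes\sH(R)$ is taken over this ring.

The substitution $\sigma_L$ extends to $\sH(R)$. Indeed, modulo $\Phi_m$ it fixes $\psi^m(\Lambda)$, so it extends to $R_m[q]/\Phi_m$ by fixing every $u^{(m)}$. By \'etaleness this extension lifts uniquely to $\sH_m$. The extensions at levels $m$ and $pm$ agree modulo $(p,\Phi_m)$ by \eqref{e:frob}, and therefore they agree on $\sH_{m,p}$. Thus the operators $\sA_L$ act on $M\otimes\sH(R)$. They still commute, by uniqueness of the lifts.

\subsection{Lifting a spectral decomposition}

\begin{lem}\label{l:lift}
Let $\sR$ be a ring with an automorphism $\tau$. Suppose that $\sR$ is complete for an ideal $I$ generated by finitely many $\tau$-invariant elements, and that $\tau$ is the identity modulo $I$. Let $\mathsf T$ be a $\tau$-semilinear endomorphism of a finite free $\sR$-module $U$. Assume that the characteristic polynomial of $\mathsf T$ modulo $I$ is a product $P_1\dotsm P_s$ of pairwise comaximal monic factors.

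Then the projection of $U/IU$ onto $\ker P_j(\mathsf T)$ lifts to a unique idempotent $e_j\in\End_{\sR}(U)$ commuting with $\mathsf T$. The $e_j$ are orthogonal and their sum is $1$.
\end{lem}

\begin{proof}
Write $\overline U=U/IU=\bigoplus_j\overline U_j$, where $\overline U_j=\ker P_j(\mathsf T)$. The automorphism $\tau$ acts trivially on $I^k/I^{k+1}$. So $\mathsf T$ acts on $I^kU/I^{k+1}U=I^k/I^{k+1}\otimes\overline U$ through the second factor.

For $i\neq j$, consider $\operatorname{Hom}(\overline U_j,\,I^k/I^{k+1}\otimes\overline U_i)$. Let $\alpha$ and $\alpha'$ be the operators of left and right composition with $\mathsf T$. They commute, $P_j(\alpha')=0$, and $P_j(\alpha)$ is invertible. Since $\alpha-\alpha'$ divides $P_j(\alpha)-P_j(\alpha')$, the commutator with $\mathsf T$ is invertible on this module.

Suppose that $e$ is an idempotent lift of the projection modulo $I^{k+1}$, and that it commutes with $\mathsf T$ modulo $I^k$. Then $[\mathsf T,e]$ is a linear map $\overline U\to I^k/I^{k+1}\otimes\overline U$. It is off-diagonal with respect to $e$, because $e^2=e$. The idempotents congruent to $e$ modulo $I^k$ are obtained by adding to $e$ an arbitrary off-diagonal map. By the previous paragraph, exactly one of them commutes with $\mathsf T$. Existence and uniqueness follow by induction on $k$.

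For $i\neq j$, the product $e_ie_j$ commutes with $\mathsf T$ and vanishes modulo $I$. Its leading term lies in one of the modules considered above, so it is zero. Finally $1-\sum_je_j$ is an idempotent which vanishes modulo $I$, so it is zero as well.
\end{proof}

\subsection{The splitting theorem}

\begin{thm}\label{t:split}
Let $R$ be an \'etale $\Lambda$-algebra over which $P_L=P_1\dotsm P_s$, with the $P_j$ monic and pairwise comaximal. There is a unique decomposition of $\sH(R)$-modules
\[
 M\otimes\sH(R)=M_1\oplus\dotsb\oplus M_s
\]
which is preserved by $\sA_L$ and such that, for every $m$, the reduction of $M_j$ over $R_m[q]/\Phi_m$ is the kernel of $P_j^{(m)}(\sA_L^m)$. The module $M_j$ is projective of rank $\deg P_j$, and it is preserved by $\sA_{L'}$ for every line bundle $L'$.
\end{thm}

\begin{proof}
Fix $m$. By Corollary~\ref{c:char}, the characteristic polynomial of $\sA_L^m$ modulo $\Phi_m$ is
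\[
 \psi^m(P_L)=P_1^{(m)}\dotsm P_s^{(m)} .
\]
Apply Lemma~\ref{l:lift} with $\sR=\sH_m$, $I=(\Phi_m)$ and $\mathsf T=\sA_L^m$. We obtain orthogonal idempotents $e_{j,m}$ of $M\otimes\sH_m$, of ranks $\deg P_j$, with sum $1$.

Modulo $\Phi_m$, the coefficients of $P_j^{(m)}$ are fixed by $\sigma_{L'}$, so $\sA_{L'}$ commutes with $P_j^{(m)}(\sA_L^m)$. Hence $\sA_{L'}e_{j,m}\sA_{L'}^{-1}$ is a linear idempotent which commutes with $\mathsf T$ and has the same reduction as $e_{j,m}$. By uniqueness, $e_{j,m}$ commutes with $\sA_{L'}$.

We next compare $e_{j,m}$ and $e_{j,pm}$ over $\sH_{m,p}$. Take $I=(p,\Phi_m)$ and $\mathsf T=\sA_L^{pm}$. Both idempotents commute with $\mathsf T$. By \eqref{e:frob},
\[
 P_j^{(pm)}(T^p)\equiv P_j^{(m)}(T)^p\pmod I .
\]
So, modulo $I$, the image of $e_{j,m}$ is killed by $P_j^{(pm)}(\mathsf T)$ for every $j$. The two systems of idempotents therefore have the same reduction. By Lemma~\ref{l:lift} they are equal.

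Thus $e_j=(e_{j,m})_m$ is an idempotent matrix with entries in $\sH(R)$. We let $M_j$ be its image. Its rank is $\deg P_j$, because the identity $\det(1+Te_j)=(1+T)^{\deg P_j}$ holds in every $\sH_m$. Uniqueness follows from Lemma~\ref{l:lift}, applied for each $m$.
\end{proof}

\subsection{Projective bundles}

Let $V$ be any vector bundle of rank $k\geq2$ on a smooth projective variety $Y$, and let $X=\Pp(V)$. Write $\rho$ for the rank of $N(Y)$. Choose $L=L_1$ ample and of degree one on the fibers, and let $L_2,\dotsc,L_r$ be pulled back from $Y$. Put
\[
 \widehat R=\Z[1/k,\zeta_k](\!(Q_1^{1/k})\!)[\![Q_2,\dotsc,Q_r]\!].
\]

\begin{cor}\label{c:bundle}
There is an \'etale $\Lambda$-algebra $R$, with a homomorphism $R\to\widehat R$, such that $M\otimes\sH(R)$ is a direct sum of $k$ difference submodules $M_j$ of rank $\rho$. Over $\widehat R$, at $q=1$ and $Q_2=\dotsb=Q_r=0$, the only eigenvalue of $\sA_L$ on $M_j$ is $1-\zeta_k^jQ_1^{1/k}$.
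\end{cor}

\begin{proof}
Modulo $(Q_2,\dotsc,Q_r)$ only fiber classes contribute. Their moduli spaces are locally trivial bundles over $Y$, whose fibers are the moduli spaces for $\Pp^{k-1}$. The module $N(X)$ is free of rank $k$ over $N(Y)$. So, modulo this ideal, $A_L$ is a $k\times k$ matrix with coefficients in $N(Y)$, and its image under the rank homomorphism is the matrix for $\Pp^{k-1}$. The kernel of the rank homomorphism is nilpotent. By Example~\ref{ex:P},
\[
 P_L\equiv\prod_{j=1}^k\big(T-1+\zeta_k^jQ_1^{1/k}\big)^\rho\pmod{(Q_2,\dotsc,Q_r)}.
\]
The $k$ factors are pairwise comaximal, so this factorization lifts to $\widehat R$ by Hensel's lemma.

Let $R$ be the $\Lambda$-algebra which classifies the factorizations of $P_L$ into $k$ pairwise comaximal monic factors of degree $\rho$. It is \'etale, and the lifted factorization defines $R\to\widehat R$. Now apply Theorem~\ref{t:split}.
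\end{proof}

\section{Arithmetic of the spectrum}

\subsection{The symbol}

\begin{thm}\label{t:K2}
Let $y\in\overline F^{\,r}$ be a joint eigenvalue of the matrices $A_{L_i}(Q,1)$, and let $\nu$ be the dimension of its generalized eigenspace. For every $m\geq1$,
\[
 \nu\sum_{i=1}^r\{Q_i,y_i\}\in m\,K_2\big(F(y,\zeta_m)\big).
\]
\end{thm}

\begin{proof}
Write $\zeta=\zeta_m$. The field $F(\zeta)$ has degree $m^r$ over its subfield $F_0=\psi^m(F)(\zeta)$. Consider $U=N\otimes F(\zeta)$ as a vector space over $F_0$. Let $u_i$ be the multiplication by $Q_i$ and let $v_i$ be the operator $\sA_{L_i}$ at $q=\zeta$. These operators are $F_0$-linear and invertible. The $u_i$ commute with each other, the $v_i$ commute with each other, and
\[
 v_iu_j=\zeta^{\delta_{ij}}u_jv_i .
\]
In particular, the $v_i^m$ commute with all of them.

Identify $F_0$ with $F(\zeta)$ by means of $\psi^m$. Then $u_i^m$ is the scalar $Q_i$. By Theorem~\ref{t:rel}, the tuple $(v_i^m)$ is isomorphic to the direct sum of $m^r$ copies of the tuple $(A_{L_i}(Q,1)^t)$. Extend scalars to $E=F(y,\zeta)$. The generalized eigenspace $U_y$ of $(v_i^m)$ for the eigenvalue $y$ then has dimension $\nu m^r$.

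Filter $U_y$ by the powers of the ideal generated by the $v_i^m-y_i$. The graded pieces are modules over the algebra
\[
 \mathcal D=\bigotimes_{i=1}^rE\langle u_i,v_i\rangle\big/\big(u_i^m-Q_i,\ v_i^m-y_i,\ v_iu_i-\zeta u_iv_i\big),
\]
which is central simple of degree $m^r$ over $E$. The dimension of a $\mathcal D$-module is a multiple of the product of the degree and the index of $\mathcal D$. So the index divides $\nu$, and $\nu[\mathcal D]=0$ in the Brauer group of $E$.

Up to sign, $[\mathcal D]$ is the image of $\sum_i\{Q_i,y_i\}$ under the norm residue map $K_2(E)/m\to\operatorname{Br}(E)$. This map is injective by the theorem of Merkurjev and Suslin \cite{MS}.
\end{proof}

For the rest of the paper, $L$ is ample and we specialize $Q^\beta=x^{L\cdot\beta}$. Then $\sigma_L$ is the substitution $x\mapsto qx$, the matrix $A_L(x,q)$ has entries in $\Z[q,q^{-1}][\![x]\!]$, and $P_L\in\Z[\![x]\!][T]$. Corollary~\ref{c:char} remains valid, with $\psi^m(x)=x^m$.

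\begin{cor}\label{c:tempered}
Suppose that the entries of $A_L(x,q)$ are rational functions. Let $y$ be a root of $P_L$. At every point of the smooth projective curve with function field $\Q(x,y)$, the tame symbol of $\{x,y\}$ is a root of unity. In particular, the zeros and poles of $y$ lie over $x=0$, $x=\infty$, or roots of unity.
\end{cor}

\begin{proof}
Choose a common denominator of the entries which has no nonconstant factor in $\Q[q]$. It does not vanish identically at $q=\zeta_m$, so $A_L(x,\zeta_m)$ is rational in $x$ for every $m$. In one variable, the dimension of $U_y$ is determined by Corollary~\ref{c:char}. The proof of Theorem~\ref{t:K2} therefore applies with $\Q(x)$ in place of $F$.

Let $w$ be the tame symbol at a point with residue field $\kappa$. Extensions of the constant field are unramified. Hence $w^\nu$ is a $p$-th power in $\kappa(\zeta_p)$ for every prime $p$. The degree of $\kappa(\zeta_p)$ over $\kappa$ is prime to $p$, so $w^\nu$ is a $p$-th power in $\kappa$. A nonzero element of a number field which is a $p$-th power for every $p$ is a root of unity.

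At a point where $x$ is a unit, the tame symbol is $x^{\pm\operatorname{ord}(y)}$. This gives the last statement.
\end{proof}

\subsection{Integrality}

We now make no rationality assumption. Replacing $L$ by $L^e$ replaces a root $y(x)$ of $P_L$ by $y(x^e)^e$. By Puiseux's theorem, all the roots are power series in $x$ for a suitable $e$. Their constant term is $1$, because $L^{-1}$ acts unipotently on $N$.

\begin{thm}\label{t:int}
Let $y\in\overline\Q[\![x]\!]$ be a root of $P_L$, and write $\log y=\sum_{d\geq1}c_dx^d$. The $c_d$ lie in a number field with ring of integers $\sO$. For all but finitely many primes $\pp\subset\sO$, of residue characteristic $p$, we have
\begin{equation}\label{e:cong}
 c_d-\frac1p\Frob_\pp(c_{d/p})\in d\,\sO_\pp\qquad\text{for all }d\geq1 .
\end{equation}
Here $c_{d/p}=0$ if $p$ does not divide $d$.
\end{thm}

\begin{proof}
The series $y$ is a simple root of a polynomial over $\Z[\![x]\!]$. Once a long enough truncation of $y$ is known, each further coefficient is found from a linear equation with one fixed nonzero leading coefficient. So the coefficients of $y$ lie in $\sO[1/D]$ for some number field and some integer $D$.

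Write $P_L=(T-y)^\nu P'$ with $P'(y)\neq0$. Enlarge $D$ so that $2$, $\nu$, the discriminant of $\sO$ and the lowest nonzero coefficient of $P'(y)$ are units in $\sO[1/D]$. Fix $\pp$ prime to $D$.

Let $\sR_0$ be the $p$-adic completion of $\sO_\pp(\!(x)\!)$. It is a complete discrete valuation ring, over which $(T-y)^\nu$ and $P'$ are comaximal. Put $\sR=\sR_0[\![q-1]\!]$. Every element of $\sR$ has an expansion in integer powers of $x$, with coefficients in $\sO_\pp[\![q-1]\!]$. Let $\varphi$ be the lift of Frobenius on $\sR$ which acts by $\Frob_\pp$ on $\sO_\pp$ and sends $x$ to $x^p$ and $q$ to $q^p$.

Apply Lemma~\ref{l:lift} with $I=(p,q-1)$ and $\mathsf T=\sA_L$. The factor $(T-y)^\nu$ gives a summand $U_y$ of $M\otimes\sR$. It is free of rank $\nu$, because $\sR$ is local. In a basis of $\det U_y$, the operator $\sA_L$ is given by a unit $h(x,q)\in\sR$, and $h(x,1)=y^\nu$.

We claim that, for every $s\geq0$ and every root of unity $\zeta$ of order $m=p^s$,
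\begin{equation}\label{e:norm}
 \prod_{j=0}^{m-1}h(\zeta^jx,\zeta)=\varphi^s(y)^\nu\qquad\text{in }\sR_0[\zeta].
\end{equation}
The left side is the determinant of $\sA_L^m$ on $U_y$ at $q=\zeta$. Since $P_L$ has coefficients in $\Z[\![x]\!]$, Corollary~\ref{c:char} says that the characteristic polynomial of $\sA_L^m$ on the whole module is
\[
 \varphi^s(P_L)=\big(T-\varphi^s(y)\big)^\nu\,\varphi^s(P').
\]
Modulo the maximal ideal of $\sR_0[\zeta]$, the operator $\sA_L^m$ is $A_L(x,1)^m$. So its characteristic polynomials on $U_y$ and on the complementary summand are congruent to the two displayed factors. By the uniqueness in Hensel's lemma they are equal to these factors. This proves \eqref{e:norm}.

Now put
\[
 \Theta=\frac1p\log\frac{\varphi(h)}{h^p}=\sum_{d\in\Z}\Theta_d(q)\,x^d .
\]
Since $\varphi(h)/h^p\in1+p\sR$, we have $\Theta\in\sR$. Let $\zeta$ have order $p^s$ with $s\geq1$. As $j$ runs from $0$ to $p^s-1$, the element $\zeta^{pj}$ runs $p$ times through the powers of $\zeta^p$. Applying \eqref{e:norm} first to $\zeta^p$ and then to $\zeta$, we find
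\[
 \prod_{j=0}^{p^s-1}\varphi(h)(\zeta^jx,\zeta)=\varphi^s(y)^{\nu p}=\prod_{j=0}^{p^s-1}h(\zeta^jx,\zeta)^p .
\]
Hence $\sum_j\Theta(\zeta^jx,\zeta)=0$. In other words, $\Theta_d(\zeta)=0$ whenever $p^s$ divides $d$.

Let $d\geq1$ have $p$-adic valuation $v$. We have shown that $\Theta_d\in\sO_\pp[\![q-1]\!]$ vanishes at all the nontrivial $p^v$-th roots of unity. By Weierstrass division it is a multiple of $(q^{p^v}-1)/(q-1)$. Therefore $\Theta_d(1)\in p^v\sO_\pp=d\,\sO_\pp$. On the other hand, $h(x,1)=y^\nu$ gives
\[
 \Theta_d(1)=\nu\Big(\frac1p\Frob_\pp(c_{d/p})-c_d\Big).
\]
Since $\nu$ is a unit, \eqref{e:cong} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:c}]
By the definition of the $n_d$, we have $c_d/d=\sum_{k\mid d}n_{d/k}/k^2$. Thus
\[
 \frac1d\Big(c_d-\frac{c_{d/p}}p\Big)=\sum_{k\mid d,\ p\nmid k}\frac{n_{d/k}}{k^2}.
\]
For every $p$ outside a finite set, the left side is $p$-integral by \eqref{e:cong}. Induction on $d$ shows that every $n_d$ is $p$-integral for these $p$.
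\end{proof}

\begin{thebibliography}{KKPY}

\bibitem[At]{At} M.~F. Atiyah, \emph{Power operations in $K$-theory}, Quart. J. Math. Oxford \textbf{17} (1966).

\bibitem[BL]{BL} S.~Bai and J.~H. Lee, \emph{Quantum Adams operations in quasimap $K$-theory}, arXiv:2510.09335.

\bibitem[Fan]{Fan} H.~Fan, \emph{Chern classes and Gromov--Witten theory of projective bundles}, Amer. J. Math. \textbf{143} (2021).

\bibitem[FL]{FL} H.~Fan and Y.-P. Lee, \emph{On Gromov--Witten theory of projective bundles}, arXiv preprint, July 2016.

\bibitem[GSWZ]{GSWZ} S.~Garoufalidis, P.~Scholze, C.~Wheeler and D.~Zagier, \emph{The Habiro ring of a number field}, arXiv:2412.04241.

\bibitem[GW]{GW} S.~Garoufalidis and C.~Wheeler, \emph{Explicit classes in Habiro cohomology}, arXiv preprint, 2025.

\bibitem[Giv]{Giv} A.~Givental, \emph{On the WDVV equation in quantum $K$-theory}, Michigan Math. J. \textbf{48} (2000).

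\bibitem[GL]{GL} A.~Givental and Y.-P. Lee, \emph{Quantum $K$-theory on flag manifolds, finite-difference Toda lattices and quantum groups}, Invent. Math. \textbf{151} (2003).

\bibitem[GT]{GT} A.~Givental and V.~Tonita, \emph{The Hirzebruch--Riemann--Roch theorem in true genus-$0$ quantum $K$-theory}, in: Symplectic, Poisson, and noncommutative geometry, MSRI Publ. \textbf{62} (2014).

\bibitem[GS]{GS} S.~Gukov and P.~Su{\l}kowski, \emph{A-polynomial, B-model, and quantization}, J. High Energy Phys. (2012), no.~2, 070.

\bibitem[Ir]{Ir} H.~Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem[IK]{IK} H.~Iritani and Y.~Koto, \emph{Quantum cohomology of projective bundles}, arXiv:2307.03696.

\bibitem[IMT]{IMT} H.~Iritani, T.~Milanov and V.~Tonita, \emph{Reconstruction and convergence in quantum $K$-theory via difference equation}, Int. Math. Res. Not. (2015).

\bibitem[KKPY]{KKPY} L.~Katzarkov, M.~Kontsevich, T.~Pantev and T.~Y. Yu, \emph{Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.

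\bibitem[KoSo]{KoSo} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. \textbf{5} (2011).

\bibitem[KS]{KS} P.~Koroteev and A.~Smirnov, \emph{On the quantum $K$-theory of quiver varieties at roots of unity}, arXiv preprint, 2024.

\bibitem[Lee]{Lee} Y.-P. Lee, \emph{Quantum $K$-theory I: Foundations}, Duke Math. J. \textbf{121} (2004).

\bibitem[MR]{MR} E.~Mann and M.~Robalo, \emph{Brane actions, categorifications of Gromov--Witten theory and quantum $K$-theory}, Geom. Topol. \textbf{22} (2018).

\bibitem[MS]{MS} A.~S. Merkurjev and A.~A. Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982).

\bibitem[Qu]{Qu} F.~Qu, \emph{Virtual pullbacks in $K$-theory}, Ann. Inst. Fourier \textbf{68} (2018).

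\bibitem[STV]{STV} T.~Sch\"urg, B.~To\"en and G.~Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. \textbf{702} (2015).

\bibitem[SVW]{SVW} A.~Schwarz, V.~Vologodsky and J.~Walcher, \emph{Framing the di-logarithm (over $\Z$)}, in: String-Math 2012, Proc. Sympos. Pure Math. \textbf{90} (2015).

\bibitem[Th]{Th} R.~W. Thomason, \emph{Une formule de Lefschetz en $K$-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. \textbf{68} (1992).

\bibitem[Wag]{Wag} F.~Wagner, \emph{$q$-Hodge complexes over the Habiro ring}, arXiv preprint, 2025.

\end{thebibliography}

\end{document}
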